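\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\paragraph}[1]{\par\smallskip\noindent\textbf{#1}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{\ket{#1}\bra{#1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\zo}{\{0,1\}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\SWAP}{\mathsf{SWAP}}
\newcommand{\X}{\mathsf X}
\newcommand{\Z}{\mathsf Z}
\newcommand{\Had}{\mathsf H}
\newcommand{\BQP}{\mathbf{BQP}}
\newcommand{\NP}{\mathbf{NP}}
\newcommand{\PH}{\mathbf{PH}}
\newcommand{\PP}{\mathbf{PP}}
\newcommand{\SPP}{\mathbf{SPP}}
\newcommand{\QMA}{\mathbf{QMA}}
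\newcommand{\GapP}{\mathbf{GapP}}
\newcommand{\Post}{\mathbf{PostBQP}_{\mathrm{exp}}}
\newcommand{\lctc}{\BQP_{\ell\mathrm{CTC}}}
\newcommand{\uctc}{\BQP_{u\mathrm{CTC}}}
\newcommand{\octc}{\BQP_{o\mathrm{CTC}}}

\title{Does Purity Limit Computation with Indefinite Causal Structure?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Does computation with process matrices become weaker when the processes must be pure, that is,
unitary? Ara\'ujo, Gu\'erin and Baumeler (Physical Review A, 2017) asked this when they defined
the model. Shmueli (2026) showed that general processes solve $\NP$ and that pure processes solve
unique-sink orientation.

We prove that purity costs no computational power. Every process matrix generator can be compiled,
in polynomial time and with no error, into a pure generator that gives access to the same channel.
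The compiled circuit contains only unitary gates. Hence $\uctc=\lctc$. We also show that one query
to a pure process decides any language in the polynomial hierarchy. Finally, we examine the role of
causal order. Pure processes with a known order give only $\BQP$, whereas pure processes with a
definite but unknown order solve $\NP$ and can be simulated in $\BQP^{\QMA}$.
\end{abstract}

\tableofcontents

\section{Introduction}
The process matrix formalism of Oreshkov, Costa and Brukner \cite{OCB} describes laboratories that
each obey quantum mechanics but need not be arranged in a causal order. It is not known which of
these processes can occur in nature. One way to assess a proposed restriction on them is to ask what
it does to their computational power.

\paragraph{Computing with process matrices.}
In the model of Ara\'ujo, Gu\'erin and Baumeler \cite{AGB}, a process is described by a quantum
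circuit, some of whose outputs are fed back to its inputs through the laboratories. The description
is valid if the result is a quantum channel whatever the laboratories do. Shmueli \cite{Shm} calls a
valid description a \emph{process matrix generator} (PMG). An algorithm may use the \emph{generated
channel}, in which all laboratories apply the identity, and it pays for the size of the generator.
We follow the version of the model in \cite{Shm}, where an invalid query returns an arbitrary
channel. Polynomial time in this model defines the class $\lctc$.

\paragraph{Purity.}
A process is \emph{pure} if unitary laboratories always yield a unitary evolution. The purification
postulate \cite{AFNB} proposes that all physical processes come from pure ones. Allowing only pure
generators defines the class $\uctc$. For ordinary circuits such a restriction is harmless, since
measurements can be deferred. For processes this argument fails: the unitary dilation of a valid
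generator need not be valid, and some processes have no pure extension at all \cite{AFNB}. Whether
purity reduces computational power was asked in \cite[Section IV]{AGB}.

The known algorithms suggest that it might. Shmueli proves $\NP\subseteq\lctc$ with a generator whose
validity depends on measurements. With pure generators he solves unique-sink orientation, a problem
not known to be $\NP$-hard, and he proves that the circuit he uses for it is valid only on
unique-sink orientations. He also asks whether, given pure processes, one can efficiently obtain the
channel of a purifiable generator without finding its purification \cite[Section 2.2]{Shm}.

\subsection{Results}

\paragraph{Part I: Pure processes have the power of general processes.}
Our main theorem answers both questions. It applies to every generator, purifiable or not.

\begin{theorem}\label{thm:main}
There is a classical deterministic polynomial-time algorithm that maps any PMG $D$ with $n$ feedback
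qubits to a pure PMG $D'$ with $10n+15$ feedback qubits, with the following property. Padding the
input with zeros, applying the generated channel of $D'$ once, and discarding designated qubits gives
exactly the generated channel of $D$. Moreover,
\[
\uctc=\lctc .
\]
\end{theorem}

The circuit of $D'$ is a plain sequence of gates on its feedback and external qubits. It does not
measure, initialize or discard anything. By Theorem \ref{thm:main}, the algorithms of
\cite[Section 5]{Shm} can all be run on pure processes. Thus $\NP\subseteq\uctc$, and pure processes
invert every efficiently computable permutation exactly and coherently, where \cite{Shm} obtained
this for the outmaps of unique-sink orientations. The next theorem goes beyond $\NP$, and so also
improves the lower bound of \cite{Shm} for general processes.

\begin{theorem}\label{thm:ph}
$\PH\cup\SPP\subseteq\uctc$. The algorithms make one generation query and use its channel once. For
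$\SPP$, the query is always a pure PMG and the answer is always correct.
\end{theorem}

The class $\SPP$ contains $\mathbf{UP}$ and graph isomorphism \cite{FFK,AK}. In the original model of
\cite{AGB}, which has one valid generator for each input length, we obtain an exact characterization.
It is in terms of the class $\Post$ of Morimae and Nishimura \cite{MN}, where postselection succeeds
with probability exactly $2^{-q(|x|)}$ for a polynomial $q$.

\begin{theorem}\label{thm:post}
Over the gate set of Section \ref{sec:prelim}, uniform families of PMGs and uniform families of pure
PMGs both decide exactly the languages in $\Post$.
\end{theorem}

The upper bound is from \cite{AGB}, where equality was considered unlikely even for general processes.

\paragraph{Part II: The role of causal order.}
The processes of Theorem \ref{thm:main} use a superposition of causal orders. To see whether this is
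needed, let $\octc$ be the class obtained by allowing only pure generators that have some definite
causal order.

\begin{theorem}\label{thm:order}
$\NP\subseteq\octc\subseteq\BQP^{\QMA}$. If each query must also state the order, the class is $\BQP$.
\end{theorem}

So the compiler of Theorem \ref{thm:main} cannot always output a process of definite order, unless
$\PH\subseteq\BQP^{\QMA}$. For $\NP$ alone, a definite order that depends on the witness suffices.

\paragraph{Scope.}
The compiler reproduces the generated channel of $D$. It does not produce a pure extension of the
process of $D$, and the question in \cite{Shm} of finding such extensions efficiently remains open.
Our results also give no way to solve $\NP$ with a physical quantum switch. They show that a process
can have a small generator even when its natural realization contains a hard unitary.

\subsection{Related Work}

\paragraph{Complexity of process matrices.}
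The closest work is \cite{Shm}, whose definitions we adopt. Like the pure generators in
\cite{AGB,Shm}, ours swap the feedback register with an external one. Our use of the
Valiant--Vazirani reduction in Section \ref{sec:hidden} follows \cite{Shm}. The bound $\PP$ in
\cite{AGB} concerns generators that are always valid. Our algorithm for $\PH$ makes an invalid query
with exponentially small probability, so it does not imply $\PH\subseteq\PP$. Classical deterministic
processes are bounded by $\mathbf{UP}\cap\mathbf{coUP}$ \cite{BW}.

\paragraph{Quantum control of order.}
Our processes are built from the quantum switch of Chiribella et al.\ \cite{CDPV}. Yokojima et al.\
\cite{YQSM} showed that a pure process of definite order can be realized by a circuit of unitaries.
Section \ref{sec:order} concerns the cost of simulating such a process from its generator. Lower
bounds for simulating the switch, such as \cite{Bav}, count calls to unknown laboratory operations,
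which is a different resource. See \cite{Review} for a survey.

\paragraph{Tools.}
We use block encodings \cite{GSLW}, linear combinations of unitaries \cite{CW}, oblivious amplitude
amplification \cite{BCCKS} and exact synthesis \cite{GS}. The step from $\SPP$ to $\PH$ uses a theorem
of Toda and Ogiwara \cite{TO} and Tarui \cite{Tar}. The idea of conjugating a swap by a unitary with
no-influence relations, used in Section \ref{sec:sim}, is due to Arrighi, Nesme and Werner \cite{ANW}.

\section{Technical Overview}
Postselected teleportation reduces the simulation of a PMG to the following task. We have a circuit
whose upper-left block is $2^{-m}Y$, where $Y$ is unitary, and we want a pure process that applies
$Y$. Using this circuit as a subroutine, we can only build generators that depend exponentially
weakly on $Y$. We therefore need a family of pure processes whose unitaries are exponentially close
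to each other, but whose generated channels are far apart. Each must be exactly valid, since the
model promises nothing otherwise.

\paragraph{A switch that flips a flag.}
Take $n$ pairs of qubits $Q_iM_i$, and let laboratory $i$ act on $Q_i$. Let $G$ be the gate that flips
a flag qubit if all $n$ pairs are in the Bell state. A switch qubit $S_i$ decides whether laboratory
$i$ acts before or after $G$. This is a pure process. When the laboratories apply the identity, the
order is irrelevant, and on Bell pairs the flag is flipped with certainty.

\paragraph{Monogamy of entanglement.}
Now run the generator of this process as an ordinary circuit, with the feedback wires open. If
laboratory $i$ comes first, $G$ tests $M_i$ against the qubit $R_i$ that the laboratory returns.
Otherwise it tests $M_i$ against $Q_i$. In the open circuit these are different qubits, and $M_i$
cannot form a Bell pair with both. When all switch qubits are in the state $\ket+$, the flag is flipped
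with probability at most $(3/4)^n$, whatever the state of the other registers.

\paragraph{Hiding the hard unitary.}
Let $\widehat Y$ apply $Y$ if the switch register is $\ket{+^n}$ and the flag is $0$. Apply
$\widehat Y$ before the whole process and $\widehat Y^\dagger$ after it. The result is still a pure
process, because these gates touch no feedback wire. With the wires closed, the flag flips between the
two gates, so $Y$ is applied and never undone. With the wires open, the flag almost never flips, and
the two gates cancel up to exponentially small terms. For $n=5m$ these terms are small enough to be
built from $2^{-m}Y$. We then assemble the conjugated generator exactly, without ever implementing
$\widehat Y$.

\section{Preliminaries}\label{sec:prelim}
As in \cite{Shm}, the gate set is
$\{\Had,\mathsf T,\mathsf T^\dagger,\mathsf{CNOT},\SWAP,\text{Toffoli}\}$. It generates the Pauli
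matrices $\X,\Z$. A general circuit may also initialize, measure and discard qubits, and use classical
control. A \emph{gate circuit} consists of gates only. We write $\norm{\cdot}$ for the operator norm
and omit identity factors. A number is \emph{dyadic} if it is an integer divided by a power of two.

\subsection{Computational Complexity Theory}
A function $g$ is in $\GapP$ if $g(w)=\sum_{y\in\zo^{m(|w|)}}f(w,y)$ for a polynomial $m$ and a
polynomial-time function $f$ with values in $\{-1,0,1\}$. A language $\mathcal L$ is in $\SPP$ if its
characteristic function $\chi_{\mathcal L}$ is in $\GapP$ \cite{FFK}. In $\BQP^{\QMA}$, the algorithm
makes classical queries to a promise problem in $\QMA$, and must be correct for every fixed choice of
answers outside the promise.

\begin{theorem}[{\cite{TO,Tar}}]\label{thm:to}
For every $\mathcal L\in\PH$ there are $g\in\GapP$ and a polynomial $p$ such that, for all $x$, a
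uniform $r\in\zo^{p(|x|)}$ satisfies $g(x,r)=\chi_{\mathcal L}(x)$ with probability at least
$1-2^{-|x|}$.
\end{theorem}

\begin{theorem}[{\cite{VV}}]\label{thm:vv}
There is a randomized polynomial-time map $\varphi\mapsto\varphi^*$ on CNF formulas with the following
property. If $\varphi$ is unsatisfiable, so is $\varphi^*$. Otherwise, $\varphi^*$ has exactly one
satisfying assignment with probability $\Omega(1/|\varphi|)$.
\end{theorem}

\subsection{Quantum Information Theory}

\paragraph{Two Bell projectors.}
Let $\ket\Phi=(\ket{00}+\ket{11})/\sqrt2$ and $\Phi=\proj\Phi$. On three qubits $R,M,Q$, let $\Gamma$
be the coherent teleportation circuit: a $\mathsf{CNOT}$ from $R$ to $M$, then $\Had$ on $R$, then a
$\mathsf{CNOT}$ from $M$ to $Q$, then a controlled $\Z$ between $R$ and $Q$. It maps
$\ket\Phi_{RM}\ket\psi_Q$ to $\ket{00}_{RM}\ket\psi_Q$, and $\ket\psi_R\ket\Phi_{MQ}$ to
$\ket{{+}{+}}_{RM}\ket\psi_Q$. Hence
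\begin{equation}\label{eq:frame}
\Gamma\Phi_{RM}\Gamma^\dagger=\proj{00}_{RM},\qquad
\Gamma\Phi_{QM}\Gamma^\dagger=\proj{{+}{+}}_{RM}.
\end{equation}
The two vectors on the right have inner product $1/2$, which gives the standard monogamy bound
\begin{equation}\label{eq:monogamy}
\norm{\Phi_{RM}+\Phi_{QM}}=3/2 .
\end{equation}

\paragraph{Partial isometries.}
A square matrix $N$ is a \emph{partial isometry} if $N^\dagger N$ is a projector, or equivalently if
$NN^\dagger N=N$. Add one qubit, put $J=\ket1\bra0\otimes N$, and define
\begin{equation}\label{eq:dilation}
Y_N:=(\X\otimes I)\,\bigl(I-J^\dagger J-JJ^\dagger+J+J^\dagger\bigr).
\end{equation}
The second factor exchanges the orthogonal ranges of $J^\dagger J$ and $JJ^\dagger$ isometrically and
fixes the vectors orthogonal to both. So $Y_N$ is unitary. Its upper-left block is $N$, and
$Y_N(\ket0\ket\psi)=\ket0N\ket\psi$ whenever $N^\dagger N\ket\psi=\ket\psi$.

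\begin{definition}[Encoding]
A gate circuit $W$ with a designated register $A$ \emph{encodes} a square matrix $N$ if
$(\bra0_A\otimes I)\,W\,(\ket0_A\otimes I)=N$.
\end{definition}

An encoding has no error and no implicit scale factor. We need three lemmas, which are exact versions
of standard techniques. They are proved in Appendix \ref{app}.

\begin{lemma}[Operations on encodings]\label{lem:ops}
Encodings of the following matrices can be constructed in polynomial time:
\begin{enumerate}
\item the unitary of a given gate circuit, and the matrices $0$ and $\pm2^{-m}I$, for $m$ in unary;
\item the projector onto the basis states accepted by a given Boolean circuit;
\item adjoints, products and tensor products of matrices with given encodings;
\item the average of a list of matrices with given encodings, if its length is a power of two;
\item $2^{-n}\tr_R(U)$, for a given gate circuit $U$ and an $n$-qubit register $R$.
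\end{enumerate}
\end{lemma}

\begin{lemma}[Fixed contractions]\label{lem:fixed}
Every real matrix on qubits with dyadic entries and norm less than $1$ has an encoding.
\end{lemma}

\begin{lemma}[Exact reflections]\label{lem:reflect}
Given an encoding of $L/2$, one can construct in polynomial time a gate circuit on the qubits of $L$
and two further registers $A,B$, with the following property. If $L$ is a partial isometry, the
unitary of the circuit is
\[
\bigl(I-2\proj0_A\otimes L^\dagger L\bigr)\otimes I_B .
\]
\end{lemma}

\section{Process Matrix Formalism}\label{sec:model}
We recall the definitions of \cite[Section 4]{Shm}, written with Kraus operators in place of Choi
matrices. Let $C$ be a circuit whose first $n$ input qubits and first $n$ output qubits form the
\emph{feedback register} $R=R_1\cdots R_n$. Its other inputs and outputs are \emph{external}. Let
$C_\beta$ be Kraus operators of $C$. Laboratory $i$ applies a channel from $R_iE_i$ to $R_iE_i'$, with
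Kraus operators $V_{i,\alpha_i}$, where $E_i,E_i'$ are arbitrary auxiliary registers. The
\emph{connected map} is the completely positive map with Kraus operators
\begin{equation}\label{eq:connect}
T_{\alpha,\beta}=\tr_R\Bigl[\Bigl(\bigotimes_{i=1}^nV_{i,\alpha_i}\Bigr)C_\beta\Bigr].
\end{equation}

\begin{definition}[Process matrix generator]
The pair $D=(n,C)$ is a \emph{PMG} if the connected map preserves trace for all auxiliary registers
and all local channels. Its \emph{generated channel} is the connected map for identity channels. A PMG
is \emph{pure} if $C$ implements a unitary $U$. Its generated channel then applies the unitary
$\tr_R(U)$.
\end{definition}

We call a unitary $U$ a \emph{pure process} if it satisfies the same trace condition, whether or not a
circuit for it is given.

\begin{definition}[The classes $\lctc$ and $\uctc$]
A \emph{linear oracle} assigns to each pair $(n,C)$ a channel between its external registers, which
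must be the generated channel if the pair is a PMG. A \emph{unitary oracle} is defined on pairs with
equally many inputs and outputs, and must return the generated channel if the pair is a pure PMG. A
query is classical, and each query and each use of a returned channel costs $\Theta(|C|)$. A promise
problem is in $\lctc$ (respectively $\uctc$) if one polynomial-time quantum algorithm solves it with
error at most $2^{-|x|}$ for every linear (respectively unitary) oracle.
\end{definition}

Theorem \ref{thm:post} refers to the earlier model of \cite{AGB}. There, a polynomial-time algorithm
outputs one PMG for each input length. The generated channel is applied to $\ket x$, padded with
zeros, and a designated output qubit must give the right answer with probability at least $2/3$.

\section{Quantum Computation with Efficient Pure Process Matrices}
We first describe the pure processes that we use, and then construct small generators for them. The
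theorems of Part I follow from this construction.

\subsection{Switching the laboratories around a fixed gate}
Let $Q=Q_1\cdots Q_n$ and $S=S_1\cdots S_n$ be external registers. Let $G$ be a unitary on $Q$ and on
further external registers other than $S$. For $c\in\zo^n$, let $G^{(c)}$ be the same unitary, acting
on $R_i$ in place of $Q_i$ for every $i$ with $c_i=0$. Define
\[
U_{G,c}:=\SWAP_{RQ}\,G^{(c)},\qquad U_G:=\sum_{c\in\zo^n}\proj c_S\otimes U_{G,c}.
\]

\begin{lemma}\label{lem:switch}
$U_{G,c}$ and $U_G$ are pure processes, with $\tr_R(U_{G,c})=G$ and $\tr_R(U_G)=I_S\otimes G$. If $U$
is a pure process and $Y_1,Y_2$ are unitaries on its external registers, then $Y_2UY_1$ is a pure
process and $\tr_R(Y_2UY_1)=Y_2\tr_R(U)Y_1$.
\end{lemma}

\begin{proof}
For single-qubit matrices $a,b,v$ we have
\[
\tr_{R_i}\bigl[v_{R_i}\SWAP_{R_iQ_i}(a_{R_i}\otimes b_{Q_i})\bigr]\ket y
=\sum_{x\in\zo}\bra xvb\ket y\;a\ket x=avb\ket y .
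\]
Thus a factor placed on $R_i$ acts after the laboratory, and a factor placed on $Q_i$ acts before it.
Expand $G$ and the $V_{i,\alpha_i}$ as sums of tensor products and apply this identity for each $i$.
This gives
\[
T_{\alpha}^{c}:=\tr_R\Bigl[\Bigl(\bigotimes_iV_{i,\alpha_i}\Bigr)U_{G,c}\Bigr]
=\Bigl(\bigotimes_{i:c_i=1}V_{i,\alpha_i}\Bigr)\,G\,\Bigl(\bigotimes_{i:c_i=0}V_{i,\alpha_i}\Bigr),
\]
where on the right $V_{i,\alpha_i}$ acts on $Q_iE_i$. These are the Kraus operators of a composition
of three channels, so $\sum_\alpha (T^c_\alpha)^\dagger T^c_\alpha=I$. For identity channels the only
operator is $G$. The connected map of $U_G$ has Kraus operators $\sum_c\proj c\otimes T_\alpha^c$,
which satisfy the same relation block by block. For the last claim, $Y_1$ and $Y_2$ factor out of
\eqref{eq:connect}.
\end{proof}

\subsection{Generating a unitary from an exponentially small encoding}

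\begin{theorem}[Main technical theorem]\label{thm:tech}
There is a classical deterministic polynomial-time algorithm that, given $m\ge1$ in unary and an
encoding of $2^{-m}Y$, outputs a pair $(5m,C)$ in which $C$ is a gate circuit. If $Y$ is unitary, this
pair is a pure PMG, and its generated unitary $T$ satisfies
\[
T\bigl(\ket{0\cdots0}\otimes\ket\psi\bigr)=\ket{0\cdots0}\otimes Y\ket\psi
\qquad\text{for every }\ket\psi .
\]
\end{theorem}

\begin{proof}
Let $n=5m$. We use $n$-qubit external registers $S,Q,M$, a flag qubit $F$, and the register $P$ on
which $Y$ acts. On the four qubits $S_iR_iQ_iM_i$ define the projector
\[
p:=\proj0_{S_i}\otimes\Phi_{R_iM_i}+\proj1_{S_i}\otimes\Phi_{Q_iM_i}.
\]
Define two more projectors and a controlled version of $Y$ by
\[
K:=p^{\otimes n}\otimes\proj-_F,\qquad
\Lambda:=\proj{+^n}_S\otimes\proj0_F,\qquad
\widehat Y:=(I-\Lambda)\otimes I_P+\Lambda\otimes Y,
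\]
and let
\begin{equation}\label{eq:L}
L:=K\widehat Y=K(I-\Lambda)\otimes I_P+K\Lambda\otimes Y .
\end{equation}

\paragraph{Encoding $L/2$.}
The projector $p$ is $\Phi_{R_iM_i}$ conjugated by a swap of $R_i$ and $Q_i$ controlled on $S_i$. So
$K$ and $I-\Lambda$ are projectors onto basis states, conjugated by explicit gate circuits. By Lemma
\ref{lem:ops} we can encode the first term of \eqref{eq:L}.

For the second term, \eqref{eq:monogamy} gives
\[
\bigl\lVert p\,\proj+_{S_i}\bigr\rVert^2
=\bigl\lVert\bra+p\ket+\bigr\rVert
=\tfrac12\norm{\Phi_{R_iM_i}+\Phi_{Q_iM_i}}=\tfrac34 .
\]
Consider the $20$-qubit matrix
\[
\Upsilon:=2\,\bigl(p\,\proj+_{S_i}\bigr)^{\otimes5}.
\]
Its entries are real and dyadic, and $\norm\Upsilon^2=4\cdot(3/4)^5=243/256<1$. By Lemma
\ref{lem:fixed} it has an encoding. This is one fixed circuit, independent of the input, and we
hardwire it into the algorithm. Grouping the laboratories in fives, we obtain
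\begin{equation}\label{eq:key}
K\Lambda\otimes Y
=\Upsilon^{\otimes m}\otimes\bigl(\proj-\cdot\proj0\bigr)_F\otimes 2^{-m}Y .
\end{equation}
We have an encoding of every factor on the right. Averaging the two terms of \eqref{eq:L} now gives an
encoding of $L/2$.

\paragraph{The generator.}
Apply Lemma \ref{lem:reflect} to this encoding, and let its registers $A,B$ be external. Let $U$ be
the resulting circuit followed by $\SWAP_{RQ}$. Let $W_0$ be a gate circuit on $SQM$ that maps the
all-zero state to $\ket\omega:=\ket{+^n}_S\otimes\ket\Phi^{\otimes n}_{QM}$. The algorithm outputs
\[
C:=(W_0^\dagger\otimes\X_F)\,U\,W_0 .
\]
This takes polynomial time and yields a gate circuit, whether or not $Y$ is unitary.

\paragraph{Validity.}
Suppose that $Y$ is unitary. Then so is $\widehat Y$, and
$L^\dagger L=\widehat Y^\dagger K\widehat Y$ is a projector, so the conclusion of Lemma
\ref{lem:reflect} holds. The matrix $\widehat Y$ acts only on $SFP$, so it commutes with $\SWAP_{RQ}$
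and with $\proj0_A$. Therefore
\[
U=\SWAP_{RQ}\bigl(I-2\proj0_A\otimes\widehat Y^\dagger K\widehat Y\bigr)
=\widehat Y^\dagger\,\SWAP_{RQ}\bigl(I-2\proj0_A\otimes K\bigr)\,\widehat Y .
\]
Define the unitary
\[
G:=I-2\,\Phi_{QM}^{\otimes n}\otimes\proj-_F\otimes\proj0_A .
\]
Expanding $p^{\otimes n}$ in the computational basis of $S$ shows that
$I-2\proj0_A\otimes K=\sum_c\proj c_S\otimes G^{(c)}$. Hence $U=\widehat Y^\dagger U_G\widehat Y$, and
$(n,C)$ is a pure PMG by Lemma \ref{lem:switch}.

\paragraph{The generated unitary.}
By the same lemma, $\tr_R(U)=\widehat Y^\dagger(I_S\otimes G)\widehat Y$. With $A$ and $B$ in the zero
state, which does not change, the three factors act as
\[
\ket\omega\ket0_F\ket\psi
\ \xrightarrow{\ \widehat Y\ }\ \ket\omega\ket0_F\,Y\ket\psi
\ \xrightarrow{\ G\ }\ \ket\omega\ket1_F\,Y\ket\psi
\ \xrightarrow{\ \widehat Y^\dagger\ }\ \ket\omega\ket1_F\,Y\ket\psi .
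\]
The second step uses $I-2\proj-=\X$. The third uses that $\Lambda$ vanishes when the flag is $1$.
Finally, $W_0^\dagger\otimes\X_F$ returns $SQMF$ to zero.
\end{proof}

\begin{corollary}\label{cor:partial}
Given $m\ge0$ in unary and an encoding of $2^{-m}N$, one can construct in polynomial time a pair
$(10m+15,C)$ in which $C$ is a gate circuit. If $N$ is a partial isometry, this pair is a pure PMG,
and its generated unitary maps $\ket{0\cdots0}\ket\psi$ to $\ket{0\cdots0}N\ket\psi$ whenever
$N^\dagger N\ket\psi=\ket\psi$.
\end{corollary}

\begin{proof}
The five terms of $Y_N$ in \eqref{eq:dilation} have degree at most two in $N,N^\dagger$. So we can
encode $2^{-2m}$ times each of them. Averaging these with three zero matrices encodes
$2^{-(2m+3)}Y_N$. Apply Theorem \ref{thm:tech}.
\end{proof}

\subsection{Compiling general generators}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $D=(n,C)$. By deferring measurements, write $C$ as follows: append $\ket{0^k}$, apply a gate
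circuit $\widetilde U$, and discard a register $Z$. After adding swaps if necessary, the feedback
inputs and outputs occupy the same wires $R$. Put
\[
V:=\tr_R(\widetilde U)\bigl(I\otimes\ket{0^k}\bigr),\qquad
N:=\tr_R(\widetilde U)\bigl(I\otimes\proj{0^k}\bigr).
\]
Lemma \ref{lem:ops} gives an encoding of $2^{-n}N$. Let $D'$ be the output of Corollary
\ref{cor:partial} on this encoding.

Suppose that $D$ is a PMG. The circuit $C$ has Kraus operators $\bra\beta_Z\widetilde U\ket{0^k}$. By
\eqref{eq:connect}, its generated channel has Kraus operators $\bra\beta_ZV$, so it is
$\rho\mapsto\tr_Z(V\rho V^\dagger)$. This map preserves trace, which means that $V^\dagger V=I$. Thus
$N^\dagger N=I\otimes\proj{0^k}$ is a projector. By Corollary \ref{cor:partial}, $D'$ is a pure PMG
that maps $\ket{0\cdots0}\ket\psi\ket{0^k}$ to $\ket{0\cdots0}V\ket\psi$ for all $\ket\psi$. Discarding
the leading zeros and $Z$ gives the generated channel of $D$.

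\paragraph{Equality of the classes.}
A linear oracle restricts to a unitary oracle, so $\uctc\subseteq\lctc$. For the converse, take a
$\lctc$ algorithm. Replace each query $D$ by $D'$, and surround each use of the returned channel by
the padding and discarding above. The pair $D'$ is a well-formed query even if $D$ is invalid. Given a
unitary oracle $\mathcal O'$, let $\mathcal O(D)$ be the channel that pads, applies
$\mathcal O'(D')$, and discards. We have just shown that $\mathcal O$ is a linear oracle. The new
algorithm with $\mathcal O'$ has the same output distribution as the old one with $\mathcal O$, and
the overhead is polynomial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:post}]
Languages decided by uniform families of PMGs are in $\Post$, since postselected teleportation
implements the generated channel with probability exactly $4^{-n}$ \cite[Section IV]{AGB}. It remains
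to decide a language in $\Post$ with pure PMGs.

For a given input length, take a gate circuit $W$ acting on $\ket x\ket{0^k}$, and the projector $\Pi$
onto successful postselection. The vector $\Pi W\ket x\ket{0^k}$ has squared length $2^{-q}$ for all
$x$, and after normalization its output qubit is correct with probability at least $2/3$. We may assume
that $W$ leaves $x$ unchanged, by running it on a copy. We may also assume that $q=2m$, by
postselecting on one more fair coin if needed. The vectors $2^m\Pi W\ket x\ket{0^k}$ are then
orthonormal. So $N:=2^m\Pi W(I\otimes\proj{0^k})$ is a partial isometry, and Lemma \ref{lem:ops}
encodes $2^{-m}N$. Corollary \ref{cor:partial} gives a pure PMG, depending only on the input length,
that maps the padded input to the normalized postselected state.
\end{proof}

\subsection{Solving the polynomial hierarchy}

\begin{proof}[Proof of Theorem \ref{thm:ph}]
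Let $g(w)=\sum_{y\in\zo^m}f(w,y)$ be a $\GapP$ function, and let $w$ be given. The diagonal matrix
$\sum_yf(w,y)\proj y$ is an efficiently computable sign times a projector onto basis states, so we can
encode it. Conjugate it by Hadamard gates and add the register of $y$ to the designated register. This
encodes the scalar $2^{-m}g(w)$. Put
\[
Y_w:=I-g(w)\,I+g(w)\,\X .
\]
Averaging its three terms, each scaled by $2^{-m}$, with one zero matrix encodes $2^{-(m+2)}Y_w$.
Apply Theorem \ref{thm:tech}, query the resulting pair, run the channel on the all-zero state, and
measure $P$. If $g(w)\in\zo$, then $Y_w=\X^{g(w)}$ is unitary. In that case the query is a pure PMG and
the outcome is $g(w)$ with certainty.

For $\mathcal L\in\SPP$, take $g=\chi_{\mathcal L}$ and $w=x$. For $\mathcal L\in\PH$, take $g$ from
Theorem \ref{thm:to} and $w=(x,r)$ with $r$ uniform. The answer is correct whenever
$g(x,r)=\chi_{\mathcal L}(x)$. So the error is at most $2^{-|x|}$ for every unitary oracle.
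\end{proof}

\section{Quantum Computation with Pure Processes of Definite Order}\label{sec:order}
Let $U$ be a unitary with feedback register $R$. For each of the four Pauli matrices $\sigma$, let
$a_i^\sigma$ be $\sigma$ acting on $R_i$, and let $b_i^\sigma:=U^\dagger a_i^\sigma U$. In the
Heisenberg picture, the $a_i^\sigma$ describe the qubit that laboratory $i$ returns and the
$b_i^\sigma$ describe the qubit that it receives. Define
\[
\Inf(j\to i):=\max_{\sigma,\tau}\bigl\lVert[a_j^\sigma,b_i^\tau]\bigr\rVert .
\]
This is zero exactly when the input $R_j$ cannot signal to the output $R_i$.

\begin{definition}[Ordered processes]
A pure process is \emph{ordered along} a strict total order $\prec$ on the laboratories if
$\Inf(j\to i)=0$ unless $j\prec i$. It is \emph{ordered} if such an order exists. The class $\octc$ is
defined like $\uctc$, except that the oracle has to be correct only on ordered pure PMGs.
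\end{definition}

Theorem \ref{thm:order} follows from Lemmas \ref{lem:known}, \ref{lem:upper} and \ref{lem:lower}.

\subsection{Simulating an ordered process}\label{sec:sim}
If a circuit implements a unitary $U$, its dilation $\widetilde U$ maps $\ket\psi\ket0$ to
$U\ket\psi\otimes\ket\gamma$ for a fixed state $\ket\gamma$. So for any gate $s$ that does not touch the
work qubits, $\widetilde U^\dagger s\widetilde U$ implements $U^\dagger sU$ and returns them to zero.
We use $U^\dagger$ only in this way.

\begin{lemma}[Known order]\label{lem:known}
Let $U$ be ordered along $1\prec\dots\prec n$, and put
$\Sigma_i:=\frac12\sum_\sigma b_i^\sigma a_i^\sigma$. Each $\Sigma_i$ is a unitary that can be
implemented with one use each of $U$ and $U^\dagger$, and
\[
U\,\Sigma_n\cdots\Sigma_1=I_R\otimes\tr_R(U).
\]
In particular, given the generator and the order, an ordinary polynomial-size circuit implements the
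generated channel exactly.
\end{lemma}

\begin{proof}
Let $E$ be an extra qubit and let $s_i=\frac12\sum_\sigma a_i^\sigma\otimes\sigma_E$ be the swap of
$R_i$ and $E$. Then $U^\dagger s_iU=\frac12\sum_\sigma b_i^\sigma\otimes\sigma_E$. Since
$\Inf(i\to i)=0$, the swap $s_i$ commutes with every $b_i^\sigma$. Hence
$s_i(U^\dagger s_iU)s_i=\Sigma_i\otimes I_E$, which proves the first claim.

Since $a_j^\sigma$ commutes with $b_i^\tau$ for $i\le j$, we may move all the $a$'s in
$\Sigma_n\cdots\Sigma_1$ to the right. With $\pi$ ranging over the $4^n$ Pauli strings on $R$, this gives
\[
U\,\Sigma_n\cdots\Sigma_1=2^{-n}\,U\sum_\pi(U^\dagger\pi U)\,\pi
=2^{-n}\sum_\pi\pi U\pi=I_R\otimes\tr_R(U).\qedhere
\]
\end{proof}

\begin{lemma}[Unknown order]\label{lem:upper}
$\octc\subseteq\BQP^{\QMA}$.
\end{lemma}

\begin{proof}
Given a circuit promised to implement a unitary, and $1/\varepsilon$ in unary, distinguishing
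$\Inf(j\to i)\ge\varepsilon$ from $\Inf(j\to i)=0$ is in $\QMA$. The witness consists of $\sigma,\tau$
and a state $\ket\psi$. Controlled on a qubit in the state $\ket+$, the verifier applies
$a_j^\sigma b_i^\tau$ or $b_i^\tau a_j^\sigma$, and it accepts if it then finds the control in the state
$\ket-$. The acceptance probability is a quarter of the squared length of
$[a_j^\sigma,b_i^\tau]\ket\psi$. Its maximum is at least $\varepsilon^2/4$ in the first case and zero in
the second, and repetition amplifies this gap.

To simulate a query, ask this question for all $i\ne j$, and draw an edge $j\to i$ for each positive
answer. If the graph has a cycle, use the identity channel. Otherwise choose a topological order
$\prec'$ by a fixed rule, and use the circuit of Lemma \ref{lem:known} for $\prec'$, with fresh work
qubits each time.

Suppose that the query is a pure PMG ordered along $\prec$. Every edge has nonzero influence and so
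agrees with $\prec$. Hence the graph is acyclic. Let $i\prec j$ but $j\prec'i$. Then $\Inf(j\to i)=0$.
Also $\Inf(i\to j)<\varepsilon$, because $i\to j$ is not an edge. The $a$'s of different laboratories
commute, and so do the $b$'s. Therefore
\[
\norm{[\Sigma_i,\Sigma_j]}\le\frac14\sum_{\sigma,\tau}
\bigl\lVert b_i^\sigma\,[a_i^\sigma,b_j^\tau]\,a_j^\tau\bigr\rVert\le4\varepsilon .
\]
One passes from $\prec$ to $\prec'$ by at most $\binom n2$ adjacent transpositions of such pairs. So
the simulation applies a unitary within $2n^2\varepsilon$ of $I_R\otimes\tr_R(U)$.

Suppose the algorithm runs in time $t$ on its input, with $n\le t$ in every query, and take
$\varepsilon=1/(20t^3)$. Fix the answers outside the $\QMA$ promise. Consider the oracle that returns
the generated channel on ordered pure PMGs, and the channel of our simulation on all other queries.
The algorithm is correct for this oracle. Our simulation differs from that run by at most
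$t\cdot2t^2\varepsilon=1/10$ in trace distance. Repetition and a majority vote reduce the error.
\end{proof}

\subsection{Hiding a witness in the causal order}\label{sec:hidden}

\begin{lemma}\label{lem:lower}
$\NP\subseteq\octc$.
\end{lemma}

\begin{proof}
We show that one query decides whether a circuit $v:\zo^k\to\zo$ with at most one satisfying input is
satisfiable. This suffices. Given $\varphi$, sample $\varphi^*$ as in Theorem \ref{thm:vv} and run the
test on $\varphi^*\wedge x_i$ for each variable $x_i$. Accept if the answers form a satisfying
assignment of $\varphi^*$. This happens whenever $\varphi^*$ has a unique satisfying assignment, and
never if $\varphi$ is unsatisfiable. Then $O(|\varphi|^2)$ repetitions give the required error.

By adding variables forced to be zero, assume that $k\ge2$ is a power of two. Let $t=k/2+\log_2k$ and
$n=kt$, and split the laboratories into $k$ blocks of size $t$. For $x\in\zo^k$, let $c(x)\in\zo^n$
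repeat $x_j$ throughout block $j$. We use $Q,M,F$ as before, and a $k$-qubit external register $Z$. Let
$\ket{u_x}$ be the state of $RM$ whose $j$-th block is $\ket{0^{2t}}$ if $x_j=0$ and $\ket{+^{2t}}$ if
$x_j=1$. Define
\[
L':=\sum_xv(x)\,\ket x\bra{0^k}_Z\otimes\proj{u_x},\qquad
L:=L'\,\Gamma^{\otimes n}\otimes\proj-_F .
\]

\paragraph{Encoding $L/2$.}
The \emph{pattern} of a basis string of $RM$ is the $k$-bit string that marks its nonzero blocks. Let
$\Theta_x$ project onto the strings with pattern $x$. If $x_j=1$, let $\Theta_{x,j}$ project onto the
strings whose pattern agrees with $x$ before position $j$. If $x_j=0$, let $\Theta_{x,j}=0$. Let
$\Had_j$ apply a Hadamard gate to each qubit in block $j$ of $RM$. Then
\begin{equation}\label{eq:split}
\bra{u_x}=\bra{u_x}\Theta_x+2^{-t}\sum_{j=1}^k\bra{u_x}\Had_j\Theta_{x,j}.
\end{equation}
To check this, apply both sides to a basis string $y$. If $y$ has a nonzero block where $x$ is $0$, all
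terms vanish. Otherwise, for $x_j=1$, the $j$-th block of $\bra{u_x}\Had_j$ is $\bra{0^{2t}}$. So the
$j$-th summand is nonzero only if $j$ is the first position where the pattern of $y$ differs from $x$.
In that case it contributes $\langle u_x|y\rangle$, since $\langle+^{2t}|0^{2t}\rangle=2^{-t}$. If there
is no such position, only the first term contributes.

Let $K_v:=\sum_xv(x)\proj x_Z\otimes\proj{u_x}$. This is a projector onto basis states, conjugated by
controlled Hadamard gates. We have $2^{-t}\sum_x\ket x=\frac1k\ket{+^k}$, so \eqref{eq:split} gives
\[
L'=K_v\Bigl(\sum_x\ket x\bra{0^k}\otimes\Theta_x\Bigr)
+\frac1k\sum_{j=1}^kK_v\,\Had_j\Bigl(\sum_x\proj x\otimes\Theta_{x,j}\Bigr)\ket{+^k}\bra{0^k}_Z .
\]
The first bracket tests that $Z$ is zero and then writes the pattern into it. The second is a projector
onto basis states. By Lemma \ref{lem:ops} we can encode both terms, and hence $L'/2$ and $L/2$.

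\paragraph{The generator and its validity.}
The generator is the circuit of Lemma \ref{lem:reflect}, with $A,B$ external, followed by
$\SWAP_{RQ}$. If $v$ is unsatisfiable, then $L=0$ and the generator is $\SWAP_{RQ}=U_{I,0^n}$. If $z$ is
the unique satisfying input, \eqref{eq:frame} gives the projector
\[
L^\dagger L=\proj{0^k}_Z\otimes\bigotimes_{i:c(z)_i=0}\Phi_{R_iM_i}
\otimes\bigotimes_{i:c(z)_i=1}\Phi_{Q_iM_i}\otimes\proj-_F .
\]
The generator is then $U_{G,c(z)}$ with
$G=I-2\Phi_{QM}^{\otimes n}\otimes\proj-_F\otimes\proj0_{AZ}$. In both cases it is pure by Lemma
\ref{lem:switch}.

Every process $U_{G,c}$ is ordered, with the laboratories that have $c_i=0$ placed first. Indeed,
$b_i^\sigma=(G^{(c)})^\dagger\sigma_{Q_i}G^{(c)}$. If $c_i=0$, this equals $\sigma_{Q_i}$ and acts on no
feedback qubit. If $c_i=1$, it acts only on feedback qubits $R_j$ with $c_j=0$.

\paragraph{The generated unitary.}
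The generated unitary is $I$ if $v$ is unsatisfiable and $G$ otherwise. Apply it to
$\ket\Phi^{\otimes n}_{QM}$, with all other qubits zero. The flag becomes $1$ exactly when $v$ is
satisfiable.
\end{proof}

\appendix
\section{Supplementary Proofs}\label{app}
We use two synthesis results. First, every unitary on qubits with entries in
$\mathbb Z[1/\sqrt2,i]$ is implemented exactly by a Clifford+$\mathsf T$ circuit with one ancilla that
starts and ends in $\ket0$ \cite[Theorem 1]{GS}. In particular, this holds for the controlled version
of each of our gates. Second, a NOT gate with $a\ge3$ controls is a product of $O(a)$ Toffoli gates that
use $a-2$ further qubits, on which the product acts as the identity \cite[Lemma 7.2]{Bar}.

\begin{proof}[Proof of Lemma \ref{lem:ops}]
(1) A gate circuit encodes its own unitary. The other matrices come from $\bra0\X\ket0=0$,
$\bra0\Had\ket0^2=1/2$ and $(\X\Z)^2=-I$.
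(2) Write the negated output of the Boolean circuit into a designated qubit and uncompute the work
qubits, which are also designated.
(3) For the adjoint, invert the circuit. For products and tensor products, use disjoint designated
registers.
(4) Add a designated index register. Apply Hadamard gates to it, run the encoding that it selects, and
apply Hadamard gates again. The ancillas of the controlled gates are designated as well.
(5) Add a copy $R'$ of $R$ and designate both. Prepare $\ket\Phi^{\otimes n}_{RR'}$, apply $U$, and undo
the preparation. The encoded matrix is $\bra\Phi^{\otimes n}U\ket\Phi^{\otimes n}=2^{-n}\tr_R(U)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:fixed}]
Let $\Upsilon$ be the matrix, and choose $\delta>0$ with $I-\Upsilon^\dagger\Upsilon\succeq\delta I$.
Take a real dyadic matrix $F_1$ close to the square root of $I-\Upsilon^\dagger\Upsilon-\delta I$. Then
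$\Delta:=I-\Upsilon^\dagger\Upsilon-F_1^\dagger F_1$ is symmetric, dyadic and close to $\delta I$, so
we may assume that it is diagonally dominant. With each sign chosen as that of $\Delta_{ij}$,
\[
\Delta=\sum_{i<j}|\Delta_{ij}|\,(e_i\pm e_j)(e_i\pm e_j)^\dagger
+\sum_i\Bigl(\Delta_{ii}-\sum_{j\ne i}|\Delta_{ij}|\Bigr)e_ie_i^\dagger .
\]
Each coefficient is a nonnegative integer divided by a power of $4$. By Lagrange's four-square theorem,
it is a sum of four squares of dyadic numbers. Hence $\Delta=F_2^\dagger F_2$ for a rectangular dyadic
matrix $F_2$. Stacking $\Upsilon$, $F_1$ and $F_2$ gives a dyadic isometry. Pad it with zero rows and
columns to a square partial isometry $N$ on qubits. The unitary $Y_N$ of \eqref{eq:dilation} is dyadic
and has $\Upsilon$ as its upper-left block. By \cite{GS} it has an exact circuit, which encodes
$\Upsilon$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:reflect}]
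Let $W$ be the encoding and $A$ its designated register, padded to $a\ge3$ qubits. Let
$\Xi_0:=\proj0_A\otimes I$. The register $B$ has a target qubit and $a-2$ further qubits. By \cite{Bar},
we have a gate circuit $\X[\Xi_0]$ that applies $\X$ to the target on the range of $\Xi_0$ and is the
identity on its complement. Conjugating the target by $\Had$ gives the analogous circuit $\Z[\Xi_0]$.
Since $(\X\Z)^2=-I$, the circuit $(\X[\Xi_0]\,\Z[\Xi_0])^2$ equals $(I-2\Xi_0)\otimes I_B$.

Apply one round of oblivious amplitude amplification:
\[
W':=W\,(I-2\Xi_0)\,W^\dagger\,(I-2\Xi_0)\,W .
\]
Expanding the product and using $LL^\dagger L=L$, we find that $W'$ encodes
\[
-3\,(L/2)+4\,(L/2)(L/2)^\dagger(L/2)=-L .
\]
Put $\Xi_1:=W'^\dagger\Xi_0W'$. Then $\Xi_0\Xi_1\Xi_0=\proj0_A\otimes L^\dagger L$, which is a
projector. Therefore
\[
\norm{(I-\Xi_0)\Xi_1\Xi_0}^2=\norm{\Xi_0\Xi_1\Xi_0-(\Xi_0\Xi_1\Xi_0)^2}=0 .
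\]
So $\Xi_0$ and $\Xi_1$ commute, and their product is $\proj0_A\otimes L^\dagger L$.

The circuit $\X[\Xi_1]:=W'^\dagger\,\X[\Xi_0]\,W'$ applies $\X$ to the target on the range of $\Xi_1$.
We output $(\X[\Xi_1]\,\Z[\Xi_0])^2$. On the joint eigenspace where $\Xi_0=\xi_0$ and $\Xi_1=\xi_1$, it
acts on the target as $(\X^{\xi_1}\Z^{\xi_0})^2=(-1)^{\xi_0\xi_1}I$. Its unitary is therefore
$(I-2\Xi_0\Xi_1)\otimes I_B$, as required.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AFNB} M.~Ara\'ujo, A.~Feix, M.~Navascu\'es and \v C.~Brukner. A purification postulate for
quantum mechanics with indefinite causal order. \emph{Quantum} 1:10, 2017.
\bibitem{AGB} M.~Ara\'ujo, P.~A.~Gu\'erin and \"A.~Baumeler. Quantum computation with indefinite causal
structures. \emph{Physical Review A} 96:052315, 2017.
\bibitem{ANW} P.~Arrighi, V.~Nesme and R.~Werner. Unitarity plus causality implies localizability.
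\emph{Journal of Computer and System Sciences} 77(2), 2011.
\bibitem{AK} V.~Arvind and P.~P.~Kurur. Graph isomorphism is in SPP. \emph{Information and
Computation} 204(5), 2006.
\bibitem{Bar} A.~Barenco et al. Elementary gates for quantum computation. \emph{Physical Review A}
52:3457, 1995.
\bibitem{BW} \"A.~Baumeler and S.~Wolf. Computational tameness of classical non-causal models.
\emph{Proceedings of the Royal Society A} 474, 2018.
\bibitem{Bav} J.~Bavaresco et al. Simulating the quantum switch with quantum circuits is
computationally hard. arXiv:2409.18202.
\bibitem{BCCKS} D.~W.~Berry, A.~M.~Childs, R.~Cleve, R.~Kothari and R.~D.~Somma. Exponential
improvement in precision for simulating sparse Hamiltonians. \emph{STOC}, 2014.
\bibitem{CW} A.~M.~Childs and N.~Wiebe. Hamiltonian simulation using linear combinations of unitary
operations. \emph{Quantum Information and Computation} 12, 2012.
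\bibitem{CDPV} G.~Chiribella, G.~M.~D'Ariano, P.~Perinotti and B.~Valiron. Quantum computations without
definite causal structure. \emph{Physical Review A} 88:022318, 2013.
\bibitem{Review} F.~Costa, G.~Rubino, C.~Branciard, \v C.~Brukner and M.~T.~Quintino. Indefinite quantum
causality. arXiv:2606.19438, 2026.
\bibitem{FFK} S.~Fenner, L.~Fortnow and S.~Kurtz. Gap-definable counting classes. \emph{Journal of
Computer and System Sciences} 48(1), 1994.
\bibitem{GS} B.~Giles and P.~Selinger. Exact synthesis of multiqubit Clifford+$T$ circuits.
\emph{Physical Review A} 87:032332, 2013.
\bibitem{GSLW} A.~Gily\'en, Y.~Su, G.~H.~Low and N.~Wiebe. Quantum singular value transformation and
beyond. \emph{STOC}, 2019.
\bibitem{MN} T.~Morimae and H.~Nishimura. Quantum interpretations of AWPP and APP. arXiv:1502.00067.
\bibitem{OCB} O.~Oreshkov, F.~Costa and \v C.~Brukner. Quantum correlations with no causal order.
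\emph{Nature Communications} 3:1092, 2012.
\bibitem{Shm} O.~Shmueli. What can be computed with indefinite causal structure? arXiv:2610.40573, 2026.
\bibitem{Tar} J.~Tarui. Randomized polynomials, threshold circuits, and the polynomial hierarchy.
\emph{STACS}, 1991.
\bibitem{TO} S.~Toda and M.~Ogiwara. Counting classes are at least as hard as the polynomial-time
hierarchy. \emph{SIAM Journal on Computing} 21(2), 1992.
\bibitem{VV} L.~G.~Valiant and V.~V.~Vazirani. NP is as easy as detecting unique solutions.
\emph{Theoretical Computer Science} 47, 1986.
\bibitem{YQSM} W.~Yokojima, M.~T.~Quintino, A.~Soeda and M.~Murao. Consequences of preserving
reversibility in quantum superchannels. \emph{Quantum} 5:441, 2021.
\end{thebibliography}

\end{document}
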